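\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Cusp depth and ampleness for complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be the smooth toroidal compactification of a complex
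hyperbolic $n$-manifold whose cusps have uniform depth $d$. We prove
that $K_{X}+D-rD$ is ample for $0<r<(n+1)d/12$. The constant $12$
replaces the constant $4\pi$ of Bakker and Tsimerman, and it is
optimal in every dimension. It follows that $K_{X}+\alpha D$ is ample
for $1-\frac{n+1}{6}\leq\alpha<1$ on every such compactification. We
determine the exact ampleness range for a family of principal
congruence subgroups, we give a sharp bound on the genus of curves,
and we bound the number of cusps. The proof attaches a
plurisubharmonic function to any horoball packing by means of the
Dedekind eta function.
\end{abstract}

\maketitle
\pagestyle{headings}
\tableofcontents

\section{Introduction}

Fix $n\geq 2$ and write $\hh^{n}$ for complex hyperbolic $n$-space,
with holomorphic sectional curvature $-1$. Consider a non-uniform
torsion-free lattice $\Gamma\leq\textrm{PU}(1,n)$ whose parabolic
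elements are unipotent, and put $X^{o}:=\hh^{n}/\Gamma$. By
\cite{Ash} and \cite{Mok}, each cusp of $X^{o}$ can be filled with an
abelian variety $D_{i}$ so as to obtain a smooth projective variety
$X$. We set $D=\sum_{i}D_{i}$ and call $(X,D)$ a \emph{toroidal
compactification}.

This paper is concerned with the values of $\alpha$ for which
$K_{X}+\alpha D$ is ample. G.~Di Cerbo and L.~F.~Di Cerbo
\cite[Theorem 1.1]{DD1} showed that every $\alpha\in(\frac13,1)$ has
this property, and they derived several effective results on $X^{o}$
from it. The interval was later enlarged to $(\frac14,1)$ for $n=2$ by
L.~F.~Di Cerbo and Stover \cite{DS}, to $(0,1)$ for $n\geq3$ in
\cite{DD2}, and to $[0,1)$ for $n\geq 4$ and $\Gamma$ neat by
Memariansorkhabi and Yeung \cite{MY}. All of these results use Mori
theory.

In high dimension the best known range is due to Bakker and Tsimerman.
It involves the \emph{uniform depth} $d$ of the cusps, which measures
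the size of the largest disjoint horoball neighborhoods, see Section
\ref{preliminaries}. They prove that $K_{X}+\alpha D$ is ample for
\begin{equation}\label{BTrange}
1-\frac{(n+1)d}{4\pi}<\alpha<1,
\end{equation}
see \cite[Proposition 3.6 and Corollaries 3.8--3.9]{BT}. Since
$d\geq2$ by a result of Parker \cite{Parker}, this gives the range
$(1-\frac{n+1}{2\pi},1)$ for every $\Gamma$. Our main result is the
optimal form of \eqref{BTrange}.

\begin{theorem}\label{main}
Let $(X,D)$ be a toroidal compactification of dimension $n$ and
uniform depth $d$. Then $K_{X}+\alpha D$ is ample for
\[
1-\frac{(n+1)d}{12}<\alpha<1.
\]
At the left endpoint it is big and nef, and it is ample unless it has
degree zero on a totally geodesic curve. In no dimension can $12$ be
replaced by a smaller constant.
\end{theorem}

Theorem \ref{main} enlarges the range which is valid for all lattices.

\begin{theorem}\label{uniform}
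Let $(X,D)$ be a toroidal compactification of dimension $n$. Then
$K_{X}+\alpha D$ is ample for all
$\alpha\in\left[1-\frac{n+1}{6},1\right)$. If $\Gamma$ is arithmetic,
then it is ample for all
$\alpha\in\big[1-\frac{\sqrt{5}\,(n+1)}{12},1\big)$.
\end{theorem}

The first range improves on the results quoted above for $n\geq 6$,
and the second one for $n\geq 5$. For principal congruence subgroups
Theorem \ref{main} gives more, and in a standard family of examples it
gives the complete answer.

\begin{theorem}\label{level}
Let $\Lambda$ be a Hermitian lattice of signature $(1,n)$ over the
integers $\oo_{F}$ of an imaginary quadratic field $F$. Suppose that
$\Gamma$ has finite index in the principal congruence subgroup
$\Gamma_{\Lambda}(m)$ of level $m\geq3$. Then $K_{X}+\alpha D$ is
ample for
\[
1-\frac{(n+1)m}{12}<\alpha<1.
\]
Suppose moreover that $\Gamma=\Gamma_{\Lambda}(m)$, and that $\Lambda$
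has an orthogonal summand $\oo_{F}^{2}$ on which the form is a positive
multiple of $i(z_{1}\bar z'_{0}-z_{0}\bar z'_{1})$. Then $d=m$, and
$K_{X}+\alpha D$ is ample for no other value of $\alpha$.
\end{theorem}

Theorem \ref{level} is a counterpart for ball quotients of the
theorems of Hulek \cite{Hulek} and Shepherd-Barron \cite{SB}, in which
$12$ is the nef slope of the moduli space of abelian varieties. The
obstruction to ampleness is a modular curve. For $m=3$ this curve was
exhibited in \cite{MY}.

Because of the case $m=3$, no range valid for all lattices can be
larger than $(1-\frac{n+1}{4},1)$. This range is known for $n=2,3$ by
\cite{DS} and \cite{DD2}, and Theorem \ref{main} establishes it in all
dimensions when $d\geq 3$. We do not prove it when $n\geq4$ and $d<3$.
Thus Theorem \ref{main} is sharp, but we do not claim that Theorem
\ref{uniform} is. See Question \ref{quarter}.

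Next, we obtain a sharp inequality for the genus of curves in $X$.

\begin{theorem}\label{genus}
Let $(X,D)$ be a toroidal compactification of uniform depth $d$. Let
$f:C\to X$ be a non-constant morphism from a smooth projective curve
of genus $g$, with $f(C)\not\subset D$. Then
\[
g-1\geq\frac{d-6}{(n+1)d}\,\deg f^{*}(K_{X}+D).
\]
In particular $g\geq 2$ if $d>6$. Equality occurs for every $n\geq2$
and every integer $d\geq3$.
\end{theorem}

Finally, the cusp count of \cite{DD1} now takes the following form.

\begin{theorem}\label{cusps}
Let $(X,D)$ be a toroidal compactification of uniform depth $d$, and
let $q$ be the number of cusps of $X^{o}$. Then
\[
\frac{\Vol(X^{o})}{q}>\frac1n\left(\frac{\pi d}{3}\right)^{n}
\geq\frac1n\left(\frac{2\pi}{3}\right)^{n}.
\]
\end{theorem}

This improves the bound $2^{n}/n$ of \cite{Parker} and \cite{BT} by the
factor $(\pi/3)^{n}$.

Let us describe the proof of Theorem \ref{main}. Bakker and Tsimerman
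point out that \eqref{BTrange} can be obtained by modifying the
natural metric on $K_{X}+D$ inside each horoball by a function of the
height. Such a modification makes no use of the curvature lying between
the horoballs. In the hyperbolic plane, horoballs fill at most the
fraction $3/\pi$ of the area \cite{Boroczky}. This is the fact by which
Agol \cite{Agol} and Lackenby \cite{Lackenby} replaced $2\pi$ with $6$
in the theory of Dehn filling. It cannot be applied directly to a
holomorphic curve in $X^{o}$, whose induced metric is in general not
hyperbolic. We modify the metric instead by a function of the heights
with respect to the \emph{two} nearest horoballs. The function is
chosen so that, for the Ford circles in the upper half plane, it is
$\log(\im\tau\,|\eta(\tau)|^{4})$. We then show that the curvature stays
semipositive for every horoball packing in every dimension.

\subsection{Preliminaries}\label{preliminaries}

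We equip $\cc^{n+1}$, with basis $e_{0},\dots,e_{n}$, with the Hermitian
form
\[
\langle z,z'\rangle=i(z_{1}\bar z'_{0}-z_{0}\bar z'_{1})
-2\sum_{j=2}^{n}z_{j}\bar z'_{j}.
\]
The points of $\hh^{n}$ are the positive lines. They are spanned by the
vectors $z=(\tau,1,\zeta)$ with $\zeta\in\cc^{n-1}$ and
$\im\tau>|\zeta|^{2}$. We put $\omega=-\ddb\log\langle z,z\rangle$, so
that $2\omega$ is the K\"ahler form of $\hh^{n}$. A non-zero null vector
$v$ determines a height function, a horoball and a vertical
translation:
\[
h_{v}(z)=\frac{\langle z,z\rangle}{2|\langle z,v\rangle|^{2}},\qquad
B_{v}=\{h_{v}>1\},\qquad T_{v}(z)=z-i\langle z,v\rangle v.
\]
These do not change if $v$ is multiplied by a number of modulus one.
For example, $h_{e_{0}}=\im\tau-|\zeta|^{2}$ and $T_{e_{0}}$ is the map
$\tau\mapsto\tau+1$.

Let $v,w$ be non-proportional null vectors, and let
$c=|\langle v,w\rangle|$. Up to an isometry and a factor of modulus
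one, we have $v=e_{0}$ and $w=ce_{1}$. Then
$h_{w}=h_{v}/(c^{2}|\tau|^{2})$, so $h_{v}h_{w}\leq c^{-2}$, and both
heights equal $1/c$ at the point $(i/c,1,0)$. Hence $B_{v}$ and $B_{w}$
are disjoint if and only if $c\geq1$, and they are tangent if and only
if $c=1$.

The vertical translations in $\Gamma$ at a given parabolic fixed point
form an infinite cyclic group. We call $v$ a \emph{cusp vector} if
$T_{v}$ generates such a group. In that case
$B_{v/\sqrt{\delta}}=\{h_{v}>1/\delta\}$ is called the horoball of
\emph{depth} $\delta$ at the point $[v]$. The \emph{uniform depth} $d$
of \cite[Definition 3.7]{BT} is the largest $\delta$ for which the
horoballs of depth $\delta$, taken at all parabolic fixed points, are
pairwise disjoint. Thus
\begin{equation}\label{depth}
d=\inf\{\,|\langle v,w\rangle| : v,w \text{ non-proportional cusp vectors}\,\}.
\end{equation}

We recall from \cite{Mok} and \cite[Section 2]{BT} the structure of $X$
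along $D$. Choose coordinates in which $B_{e_{0}}$ is a horoball of
depth $\delta$ over the $i$-th cusp. Then
$u=\exp(2\pi\sqrt{-1}\,\tau/\delta)$ and $\zeta$ are local coordinates on
$X$, and $D_{i}=\{u=0\}$. The divisor $-D|_{D}$ is ample. It is
convenient to work with the $\qq$-divisor
\[
L:=\frac{1}{n+1}(K_{X}+D),
\]
which is numerically trivial on $D$. Note that $K_{X}+\alpha D$ is a
positive multiple of $L-\frac{1-\alpha}{n+1}D$.

The form $d\tau\wedge d\zeta_{1}\wedge\dots\wedge d\zeta_{n-1}$ is a local
generator of $K_{X}+D$, and $\omega^{n}$ is a constant multiple of
$h_{e_{0}}^{-n-1}$ times the Euclidean volume form in $(\tau,\zeta)$.
Therefore $\omega^{n}$ induces a singular metric $e^{-\varphi}$ on $L$
with $\ddb\varphi=\omega$ on $X^{o}$, and with local weight
\begin{equation}\label{weight}
\varphi=-\log h_{e_{0}}
\end{equation}
near $D_{i}$. This singularity is of $\log\log$ type. So, for
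$f:C\to X$ as in Theorem \ref{genus},
\begin{equation}\label{area}
\deg f^{*}L=\frac{1}{2\pi}\int_{f^{-1}(X^{o})}f^{*}\omega>0,
\end{equation}
see \cite{Mumford} and \cite[Section 2]{BT}.

Finally, let $\Lambda$ be as in Theorem \ref{level}. We write
$\Gamma_{\Lambda}(m)$ for the image in $\textrm{PU}(1,n)$ of the group of
those $\gamma\in\textrm{U}(\Lambda)$ which act trivially on
$\Lambda/m\Lambda$. Up to conjugacy, the non-uniform arithmetic lattices
are the ones commensurable with some $\Gamma_{\Lambda}(1)$, see for
example \cite{ES}.

\section{A sharp gap theorem}

In this section we prove Theorems \ref{main} and \ref{uniform}, except
for the optimality of the constant $12$, which is part of Theorem
\ref{level}. Both follow from the next statement, in which the cusps
may have different depths.

\begin{theorem}\label{weighted}
Let $(X,D)$ be a toroidal compactification. Assign a number $d_{i}>0$
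to each cusp, and suppose that the horoballs of these depths, taken at
all parabolic fixed points, are pairwise disjoint. Then
\[
N:=L-\frac{1}{12}\sum_{i}d_{i}D_{i}
\]
is nef. If $Z\subset X$ is a subvariety of dimension $k\geq1$ with
$N^{k}\cdot Z=0$, then $Z$ is a curve not contained in $D$, and
$Z\cap X^{o}$ is the image of a complex geodesic joining the centers of
two tangent horoballs. If there is no such curve, then $N$ is ample.
\end{theorem}

The proof requires three lemmas. The first two concern the Busemann
functions $b_{v}:=-\log h_{v}$. Norms are taken with respect to
$\omega$. For a real function $b$ we write
$Q(b)=i\partial b\wedge\bar\partial b$. Thus
$Q(b)\leq|\partial b|^{2}\omega$, with equality in dimension one.

\begin{lemma}\label{busemann}
Let $n\geq1$ and let $v,w$ be non-proportional null vectors. Then
$\ddb b_{v}=\omega$, $|\partial b_{v}|=1$, and
\[
|\partial b_{v}+\partial b_{w}|^{2}\leq
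4\left(1-|\langle v,w\rangle|^{2}h_{v}h_{w}\right).
\]
Equality holds exactly on the complex geodesic joining $[v]$ and $[w]$.
\end{lemma}

\begin{proof}
Use the ball model, with the given point at the origin. So the form is
diagonal, $z=(1,z')$ with $|z'|<1$, and $v=\lambda(1,v')$,
$w=\lambda'(1,w')$ with $|v'|=|w'|=1$. Then
\[
b_{v}=-\log(1-|z'|^{2})+\log|1-z'\cdot\bar v'|^{2}+\log 2|\lambda|^{2}.
\]
This gives $\ddb b_{v}=\omega$. At the origin we have
$\omega=i\sum dz'_{j}\wedge d\bar z'_{j}$,
$\partial b_{v}=-\sum\bar v'_{j}dz'_{j}$ and $h_{v}=1/(2|\lambda|^{2})$.
Put $p=v'\cdot\bar w'$. Then
$|1-p|^{2}=4|\langle v,w\rangle|^{2}h_{v}h_{w}$, while
\[
|\partial b_{v}+\partial b_{w}|^{2}=2+2\re p=4-|1-p|^{2}-(1-|p|^{2}).
\]
Finally $|p|\leq1$, with equality if and only if $v'$ and $w'$ lie on
one complex line through the origin.
\end{proof}

By a \emph{packing} we mean a set $\mathcal{P}$ of at least three null
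vectors such that $|\langle v,w\rangle|\geq1$ for all distinct
$v,w\in\mathcal{P}$. Given $\epsilon>0$ and a compact set, only finitely
many $h_{v}$ exceed $\epsilon$ somewhere on that set. Indeed, the
corresponding horoballs are disjoint, and each of them contains a unit
ball lying in a fixed bounded region. Hence the three largest values
\[
y_{1}\geq y_{2}\geq y_{3}
\]
among the $h_{v}$, $v\in\mathcal{P}$, counted with multiplicity, are
continuous functions on $\hh^{n}$. We have $y_{1}y_{2}\leq 1$, so
\[
\xi:=\frac{y_{1}}{y_{2}}-y_{1}^{2}\geq0.
\]
Since $y_{1}^{2}+\xi\geq1$ and $y_{1}y_{2}=y_{1}^{2}/(y_{1}^{2}+\xi)$, we
also have
\begin{equation}\label{small}
\xi\leq\tfrac14\quad\Longrightarrow\quad
y_{1}\geq\tfrac{\sqrt3}{2}\ \text{ and }\ y_{1}y_{2}\geq\tfrac34.
\end{equation}

\begin{lemma}\label{three}
At a point where $\xi<\frac14$ we have $y_{3}<y_{2}$.
\end{lemma}

\begin{proof}
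Suppose that $y_{3}=y_{2}$. Let $\beta_{1},\beta_{2},\beta_{3}$ be the
unit covectors $\partial b_{v}$ for three vectors which realize
$y_{1},y_{2},y_{3}$. By Lemma \ref{busemann} and \eqref{small},
\[
\re(\beta_{1},\beta_{2}+\beta_{3})\leq2(1-2y_{1}y_{2})<0,\qquad
|\beta_{2}+\beta_{3}|^{2}\leq4(1-y_{2}^{2}).
\]
The Cauchy--Schwarz inequality gives
$(2y_{1}y_{2}-1)^{2}\leq1-y_{2}^{2}$. Expanding and dividing by
$4y_{2}^{2}$, we get $\xi\geq\frac14$.
\end{proof}

We now introduce the model function. For $\tau=x+iy$ in the upper half
plane, let
\begin{equation}\label{psi}
\psi(\tau):=\log\left(y|\eta(\tau)|^{4}\right)
=\log y-\frac{\pi y}{3}
-4\sum_{j\geq1}\frac{\sigma(j)}{j}e^{-2\pi jy}\cos(2\pi jx),
\end{equation}
where $\eta$ is the Dedekind eta function and $\sigma(j)$ is the sum of
the divisors of $j$. The function $\psi$ is even in $x$ and invariant
under $\textrm{SL}_{2}(\zz)$. In particular $\partial\psi/\partial x=0$
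on the line $x=\frac12$. Moreover $d\psi=0$ at
$\rho=\frac12+i\frac{\sqrt3}{2}$, which is fixed by a rotation of order
three.

For real numbers $b_{1},b_{2}$ with $b_{1}+b_{2}\geq0$, define
\begin{equation}\label{Phi}
\Phi(b_{1},b_{2}):=\psi(\tau),\qquad\text{where}\quad
y=e^{-b_{1}},\quad|\tau|^{2}=e^{b_{2}-b_{1}},\quad x\geq0.
\end{equation}
As $\psi$ is a real analytic function of $(x^{2},y)$, the function
$\Phi$ extends smoothly across the line $b_{1}+b_{2}=0$. Exchanging
$b_{1}$ and $b_{2}$ replaces $\tau$ with $1/\bar\tau$, so $\Phi$ is
symmetric. We denote its partial derivatives by subscripts, and we set
\[
\mu_{0}=-\Phi_{12},\qquad\mu_{1}=\Phi_{12}-\Phi_{11},\qquad
\mu_{2}=\Phi_{12}-\Phi_{22}.
\]

\begin{lemma}\label{eta}
\begin{enumerate}
\item If $\tau$ lies in
$\mathcal{T}=\{0\leq x\leq\frac12,\ |\tau|\geq1\}$, then $\mu_{0}>0$,
$\mu_{1}\geq0$ and $\mu_{2}>0$.
\item The function $\ell(y)=\log|\eta(\frac12+iy)|^{4}$ satisfies
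$\ell'<0$ and $\ell''>0$ for $y\geq\frac{\sqrt3}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=2\pi x$, $s=2\pi y$ and $a_{j}=j\sigma(j)$. On $\mathcal{T}$ we
have
\[
0\leq t\leq\pi,\qquad s^{2}+t^{2}\geq4\pi^{2},\qquad
s\geq\sqrt3\,\pi>5.4.
\]
We will show that the first term dominates in each of the Fourier
series below. Note that $e^{\sqrt3\pi}>230$, $a_{1}=1$, $a_{2}=6$ and
$a_{j}\leq j^{3}$. Each term of the following sum decreases with $s$,
so
\begin{equation}\label{tail}
\sum_{j\geq2}(js)^{2}a_{j}e^{-(j-1)s}\leq
3\pi^{2}\Big(\frac{24}{230}+\sum_{j\geq3}\frac{j^{5}}{230^{j-1}}\Big)
<30\cdot0.11=3.3.
\end{equation}
Since $js>10.8$ for $j\geq2$, it follows that
\begin{equation}\label{tail2}
\sum_{j\geq2}a_{j}e^{-(j-1)s}<0.03.
\end{equation}
This already proves (2), because by \eqref{psi}
\[
\ell'=-\frac{\pi}{3}\Big(1-24\sum_{j\geq1}(-1)^{j}\sigma(j)e^{-js}\Big),
\qquad
\ell''=-16\pi^{2}\sum_{j\geq1}(-1)^{j}a_{j}e^{-js}.
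\]

\emph{Formulas for the $\mu_{k}$.} Let $\partial_{1},\partial_{2}$ be the
derivatives in $b_{1},b_{2}$. For $x>0$, \eqref{Phi} gives
\[
\partial_{1}\tau=-\frac{\tau^{2}}{2x},\qquad
\partial_{2}\tau=\frac{|\tau|^{2}}{2x},\qquad
(\partial_{2}-\partial_{1})\tau=\tau.
\]
We have $\Phi=-b_{1}+\re(4\log\eta)$ and
$(4\log\eta)'=\frac{\pi i}{3}E_{2}$, where
$E_{2}=1-24\sum\sigma(j)e^{2\pi ij\tau}$. Set
\[
S(t)=\frac{\sin t}{t},\qquad
R(t)=-\frac{S'(t)}{t}=\frac{\sin t-t\cos t}{t^{3}}.
\]
Then
\[
\Phi_{2}=8\pi^{2}|\tau|^{2}\sum_{j\geq1}a_{j}e^{-js}S(jt),\qquad
\Phi_{2}-\Phi_{1}=1-\frac{\pi}{3}\im(\tau E_{2}).
\]
Apply $-\partial_{1}$ to the first identity, using
$\partial_{1}|\tau|^{2}=-|\tau|^{2}$, $\partial_{1}s=-s$ and
$\partial_{1}t=(s^{2}-t^{2})/(2t)$. Apply $\partial_{1}$ and
$-\partial_{2}$ to the second one. We obtain
\begin{align}
\mu_{0}&=8\pi^{2}|\tau|^{2}\sum_{j\geq1}a_{j}e^{-js}A(jt,js),\label{mu0}\\
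\mu_{1}&=\frac{\pi}{6x}\im\big(\tau^{2}(\tau E_{2})'\big),\label{mu1}\\
\mu_{2}&=\frac{\pi|\tau|^{2}}{6x}\im\big((\tau E_{2})'\big)
=8\pi^{2}|\tau|^{2}\sum_{j\geq1}a_{j}e^{-js}B(jt,js),\label{mu2}
\end{align}
where
\[
A(t,s)=\tfrac12(s^{2}-t^{2})R(t)-(s-1)S(t),\qquad
B(t,s)=(s-1)S(t)-\cos t.
\]
By continuity, the two series expansions are also valid for $x=0$.

\emph{The sign of $\mu_{0}$.} Integration by parts gives
\begin{gather*}
R(t)=\frac12\int_{0}^{1}(1-r^{2})\cos(tr)\,dr,\\
\Big(3-\frac{t^{2}}{5}\Big)R(t)-S(t)
=\frac{t^{3}}{40}\int_{0}^{1}r(1-r^{2})^{2}\sin(tr)\,dr.
\end{gather*}
Hence, on $[0,\pi]$, we have $R(t)\geq R(\pi)=1/\pi^{2}$ and
$S(t)\leq(3-t^{2}/5)R(t)$. Therefore
\[
A(t,s)\geq\Big(3+\frac{s(s-6)}{2}+\frac{2s-7}{10}\,t^{2}\Big)R(t)\geq3R(t).
\]
The last inequality is clear if $s\geq6$. If $s<6$, it follows from
$t^{2}\geq36-s^{2}\geq11(6-s)$ and $2s-7\geq3$.

Now let $j\geq2$. For $r\geq\pi$ we have
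$|R(r)|\leq\sqrt{1+r^{2}}/r^{3}<1.1/\pi^{2}$, so $R(jt)\geq-1.1R(t)$.
From $|\sin jt|\leq j\sin t$ we get $|S(jt)|\leq S(t)\leq3R(t)$. Thus
\[
A(jt,js)\geq-\big(0.55(js)^{2}+3js\big)R(t)\geq-0.85(js)^{2}R(t).
\]
By \eqref{tail}, the sum in \eqref{mu0} is at least
$(3-0.85\cdot3.3)e^{-s}R(t)>0$.

\emph{The sign of $\mu_{2}$.} We have
$B(t,s)\geq2S(t)-\cos t\geq2/\pi$. Indeed, for $t\leq\pi/2$ both
$\cos t$ and $2/\pi$ are at most $S(t)$, and for $t\geq\pi/2$ the middle
term is at least $\frac{2}{\pi}(\sin t+|\cos t|)$. For $j\geq2$ we have
$|B(jt,js)|\leq js\leq(js)^{2}/10$. By \eqref{tail}, the sum in
\eqref{mu2} is at least $(2/\pi-0.33)e^{-s}>0$.

\emph{The sign of $\mu_{1}$.} By \eqref{mu1}, the function
$H=6x\mu_{1}/\pi$ is harmonic. It vanishes on the side $x=0$ of
$\mathcal{T}$. On the side $|\tau|=1$ we have $b_{1}=b_{2}$, so
$\mu_{1}=\mu_{2}$ by symmetry, and $H\geq0$. On the side $x=\frac12$,
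\begin{align*}
H&=y-24\sum_{j\geq1}(-1)^{j}\sigma(j)e^{-js}
\Big(y+\frac{\pi j}{4}-3\pi jy^{2}\Big)\\
&\geq y\Big(1-36s\sum_{j\geq1}a_{j}e^{-js}\Big)
\geq y\Big(1-36\cdot\frac{5.5}{230}\cdot1.03\Big)>0,
\end{align*}
where we used \eqref{tail2}. Finally, $H=2xy+o(1)$ uniformly as
$y\to\infty$. The minimum principle gives $H\geq0$ on $\mathcal{T}$.
Hence $\mu_{1}\geq0$ for $x>0$, and by continuity for $x=0$.
\end{proof}

The key step is the following construction. Given a packing
$\mathcal{P}$, define a continuous function on $\hh^{n}$ by
\begin{equation}\label{G}
G:=\psi\Big(\min\big\{\sqrt{\xi},\tfrac12\big\}
+i\max\big\{y_{1},\tfrac{\sqrt3}{2}\big\}\Big).
\end{equation}
By \eqref{small}, the closed sets listed below, for distinct
$v,w\in\mathcal{P}$, form a locally finite cover of $\hh^{n}$. On each of
them $G$ equals the function written next to it, which is smooth on all
of $\hh^{n}$:
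\begin{align*}
\Omega_{0}&=\big\{y_{1}\leq\tfrac{\sqrt3}{2}\big\},
&G_{0}&=\psi(\rho),\\
\Omega_{v}&=\big\{h_{v}=y_{1}\geq\tfrac{\sqrt3}{2},\ \xi\geq\tfrac14\big\},
&G_{v}&=\psi\big(\tfrac12+ih_{v}\big),\\
\Omega_{v,w}&=\big\{h_{v}=y_{1},\ h_{w}=y_{2},\ \xi\leq\tfrac14\big\},
&G_{v,w}&=\Phi(b_{v},b_{w}).
\end{align*}
We write $(\Omega_{*},G_{*})$ for any one of these pairs.

\begin{proposition}\label{psh}
For every packing we have $\omega+\ddb G\geq0$ in the sense of
currents. Moreover, $\omega+\ddb G_{*}$ is positive definite at every
point of $\Omega_{*}$, except possibly when $\Omega_{*}=\Omega_{v,w}$,
$|\langle v,w\rangle|=1$, and the point lies on the complex geodesic
joining $[v]$ and $[w]$.
\end{proposition}

\begin{proof}
We first consider each piece separately. There is nothing to prove on
$\Omega_{0}$. Next, we have $G_{v}=-b_{v}+\ell(h_{v})$. Writing
$h=h_{v}$, Lemma \ref{busemann} gives
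\[
\omega+\ddb G_{v}=-h\ell'(h)\big(\omega-Q(b_{v})\big)+h^{2}\ell''(h)\,Q(b_{v}).
\]
This is positive definite on $\Omega_{v}$ by Lemma \ref{eta}(2).

For $G_{v,w}$ the chain rule gives
\begin{equation}\label{chain}
\omega+\ddb G_{v,w}=(1+\Phi_{1}+\Phi_{2})\omega
-\mu_{1}Q(b_{v})-\mu_{2}Q(b_{w})-\mu_{0}Q(b_{v}+b_{w}).
\end{equation}
Let us apply this first with $n=1$, $v=e_{0}$ and $w=e_{1}$. In that
case $G_{v,w}=\psi$, so the left hand side is $\ddb\log|\eta|^{4}=0$.
Equality holds in Lemma \ref{busemann}, and $(b_{v},b_{w})$ takes all
values in the half plane $b_{1}+b_{2}\geq0$. We deduce the identity
\[
1+\Phi_{1}+\Phi_{2}=\mu_{1}+\mu_{2}+4\big(1-e^{-b_{1}-b_{2}}\big)\mu_{0}.
\]
Substituting it into \eqref{chain}, now for arbitrary $n$, $v$ and $w$,
we find
\begin{align*}
\omega+\ddb G_{v,w}={}&\mu_{1}\big(\omega-Q(b_{v})\big)
+\mu_{2}\big(\omega-Q(b_{w})\big)\\
&+\mu_{0}\big(4(1-h_{v}h_{w})\omega-Q(b_{v}+b_{w})\big).
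\end{align*}
Since $|\langle v,w\rangle|\geq1$, the three forms in parentheses are
semipositive by Lemma \ref{busemann}. The third one is positive definite
outside the exceptional case of the statement. On $\Omega_{v,w}$ the
point $\tau$ of \eqref{Phi} is $\sqrt\xi+iy_{1}$, which lies in
$\mathcal{T}$. By Lemma \ref{eta}(1), the form $\omega+\ddb G_{v,w}$ is
then semipositive on $\Omega_{v,w}$, and positive definite outside the
exceptional case.

It remains to glue the pieces. We claim that, at any point, the
differentials $dG_{*}$ agree for all the sets $\Omega_{*}$ containing
that point.

Suppose that $\xi<\frac14$. Then $y_{1}>\frac{\sqrt3}{2}$, so only sets
of type $\Omega_{v,w}$ contain the point. By Lemma \ref{three} the
unordered pair $\{v,w\}$ is unique, and $G_{v,w}=G_{w,v}$ because $\Phi$
is symmetric.

Suppose that $\xi\geq\frac14$. If the point lies in $\Omega_{v,w}$, then
$\xi=\frac14$ and the point also lies in $\Omega_{v}$. There
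$dG_{v,w}=dG_{v}$, because $\partial\psi/\partial x=0$ for $x=\frac12$.
So we need only compare $\Omega_{0}$ and the sets $\Omega_{v}$. If
$y_{1}<\frac{\sqrt3}{2}$, only $\Omega_{0}$ occurs. If
$y_{1}=\frac{\sqrt3}{2}$, all the differentials vanish, because
$d\psi=0$ at $\rho$. If $y_{1}>\frac{\sqrt3}{2}$, then
$y_{1}/y_{2}=y_{1}^{2}+\xi>1$, so only one $\Omega_{v}$ occurs. This
proves the claim.

Recall that a continuous function which is locally a selection from
finitely many smooth functions is locally Lipschitz. Its derivative
agrees with that of each smooth function almost everywhere on the set
where the two coincide. We apply this to $G$, and then to the continuous
$1$-form obtained by gluing the $dG_{*}$. It follows that $G$ is locally
of class $C^{1,1}$, and that $\ddb G=\ddb G_{*}$ almost everywhere on
$\Omega_{*}$. Hence the current $\omega+\ddb G$ has locally bounded
coefficients and is semipositive almost everywhere.
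\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Write the given horoballs as $B_{v}$, with $v$ in a packing
$\mathcal{P}$. The group $\Gamma$ permutes the functions $h_{v}$, so the
function $G$ of \eqref{G} descends to $X^{o}$. Consider the singular
metric on $L$ with weight $\varphi+G$. By Proposition \ref{psh}, this
weight is continuous and plurisubharmonic on $X^{o}$.

To study it near $D_{i}$, choose coordinates in which $B_{e_{0}}$ is one
of the given horoballs over the $i$-th cusp. On this horoball
$y_{1}=h:=\im\tau-|\zeta|^{2}$, and $\log|u|^{2}=-4\pi\im\tau/d_{i}$. By
\eqref{weight}, \eqref{psi} and \eqref{G},
\[
\varphi+G=-\frac{\pi}{3}h+O(e^{-2\pi h})
=\frac{d_{i}}{12}\log|u|^{2}+\frac{\pi}{3}|\zeta|^{2}+O(e^{-2\pi h}).
\]
Thus $\varphi+G-\frac{d_{i}}{12}\log|u|^{2}$ extends continuously across
$D_{i}$. It is plurisubharmonic outside $D_{i}$, and hence also across
$D_{i}$. By the Poincar\'e--Lelong formula,
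\[
\Theta:=\frac{1}{2\pi}\ddb(\varphi+G)-\frac{1}{12}\sum_{i}d_{i}[D_{i}]
\]
is a closed positive current on $X$ with continuous local potentials,
and its class is $c_{1}(N)$.

Let $Z$ be a subvariety of dimension $k\geq1$. We can pull $\Theta$ back
to a resolution of $Z$. Its Bedford--Taylor power $\Theta^{k}$ is a
positive measure there, of total mass $N^{k}\cdot Z$, see
\cite[Chapter III]{Demailly}. In particular $N$ is nef.

Suppose that $N^{k}\cdot Z=0$. Then $Z\not\subset D$, since $N|_{D}$ is
ample. Lift a small open subset of the smooth locus of $Z\cap X^{o}$ to
$\hh^{n}$. The cover $\{\Omega_{*}\}$ is closed and locally finite, so
one of its members contains a non-empty open subset $U$ of this lift. On
$U$, the current $2\pi\Theta$ is the restriction of the smooth form
$\omega+\ddb G_{*}$. Since $\Theta^{k}$ has mass zero, this restriction
is nowhere positive definite. By Proposition \ref{psh}, the set $U$ lies
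in the complex geodesic joining the centers of two tangent horoballs.
Therefore $k=1$ and $Z\cap X^{o}$ is the image of this geodesic.

The last assertion is the Nakai--Moishezon criterion for $\rr$-divisors,
due to Campana and Peternell \cite[Theorem 2.3.18]{Laz}. It says that an
$\rr$-divisor is ample if its top self-intersection on every subvariety
of positive dimension is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{weighted} with all the $d_{i}$ equal to a number
$\delta\leq d$. If $\delta<d$, no two horoballs are tangent, so
$L-\frac{\delta}{12}D$ is ample. If $\delta=d$, the divisor $N$ is nef,
and it is ample unless it has degree zero on a totally geodesic curve.
Moreover $N^{n}>0$ because $n\geq2$, so $N$ is big. The optimality of
$12$ follows from the second part of Theorem \ref{level}, which is proved
in Section \ref{congruence}.
\end{proof}

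To deduce Theorem \ref{uniform} we need lower bounds for the depth. The
non-strict form of the first inequality below is Parker's bound
$d\geq2$.

\begin{lemma}\label{shimizu}
Let $v,w$ be non-proportional cusp vectors and let
$c=|\langle v,w\rangle|$. Then $c>2$. If $\Gamma$ is arithmetic, then
$c^{2}$ is an integer, and so $c\geq\sqrt5$.
\end{lemma}

\begin{proof}
We may take $v=e_{0}$ and $w=ce_{1}$. Then $T_{v}T_{w}$ fixes
$e_{2},\dots,e_{n}$, and it acts on the span of $e_{0},e_{1}$ by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-c^{2}&1\end{pmatrix}\in\textrm{SL}_{2}(\rr),
\]
a non-scalar matrix of trace $2-c^{2}$. If $c<2$, then $T_{v}T_{w}$ is a
non-trivial element of $\Gamma$ with a fixed point in $\hh^{n}$, which is
impossible. If $c=2$, then $T_{v}T_{w}$ is parabolic and has both $-1$
and $1$ as eigenvalues. So it is not unipotent, which is again
impossible.

Suppose now that $\Gamma$ is commensurable with $\Gamma_{\Lambda}(1)$.
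Some power $T_{v}^{k}$, $k\geq1$, is a scalar multiple of an element of
$\textrm{U}(\Lambda)$. Taking traces, we see that the scalar lies in
$F$. Hence $T_{v}=1+(T_{v}^{k}-1)/k$ is defined over $F$, and so is
$T_{w}$. It follows that $c^{2}\in F\cap\rr=\qq$. Some power of
$T_{v}T_{w}$ is also a scalar multiple of an element of
$\textrm{U}(\Lambda)$, so the ratios of the eigenvalues of $T_{v}T_{w}$
are algebraic units. One of these eigenvalues is $1$. Therefore
$2-c^{2}$ is an algebraic integer, and $c^{2}\in\zz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemma \ref{shimizu}, the horoballs of any depth $\delta\leq2$ are
disjoint and no two of them are tangent. So $L-\frac{\delta}{12}D$ is
ample by Theorem \ref{weighted}. If $\Gamma$ is arithmetic, the same
argument applies to $\delta<\sqrt5$. For $\delta=\sqrt5$, ampleness can
fail only if $12\,L\cdot C=\sqrt5\,D\cdot C$ for some curve
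$C\not\subset D$. This is impossible, since $L\cdot C$ is a positive
rational number and $D\cdot C$ is an integer.
\end{proof}

\begin{remark}
Bakker and Tsimerman do not require the parabolic elements to be
unipotent. They assume only that each cusp stabilizer is torsion-free
modulo its vertical translations. Theorems \ref{main}, \ref{uniform} and
\ref{weighted} hold in that generality, with the same proofs. Indeed,
the local description of $X$ is unchanged. The case $c=2$ of Lemma
\ref{shimizu} is still excluded, because the square of $T_{v}T_{w}$ is
then a vertical translation while $T_{v}T_{w}$ is not.
\end{remark}

\begin{question}\label{quarter}
Is $K_{X}+\alpha D$ ample for all $\alpha\in(1-\frac{n+1}{4},1)$ on every
toroidal compactification?
\end{question}

By \cite{DS}, \cite{DD2} and Theorem \ref{main}, a counterexample must
have $n\geq4$ and $d<3$. By \eqref{depth} and Lemma \ref{shimizu}, an
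arithmetic counterexample must have $d^{2}\in\{5,6,7,8\}$.

\section{Applications}

We now derive Theorems \ref{level}, \ref{genus} and \ref{cusps}.

\subsection{Principal congruence subgroups}\label{congruence}

\begin{proof}[Proof of Theorem \ref{level}]
Let $\gamma\in\textrm{U}(\Lambda)$ act trivially on $\Lambda/m\Lambda$,
and suppose that all its eigenvalues have modulus one. Then
$(\gamma-1)/m$ is an endomorphism of the free abelian group $\Lambda$
whose eigenvalues have modulus at most $2/m<1$. So it is nilpotent, and
$\gamma$ is unipotent. This shows that $\Gamma$ is torsion-free and that
its parabolic elements are unipotent. It also shows that, for a cusp
vector $v$, the matrix $T_{v}$ itself preserves $\Lambda$ and is
congruent to $1$ modulo $m$. For non-proportional cusp vectors $v,w$ we
then have
\[
0<|\langle v,w\rangle|^{2}=-\tr\big((T_{v}-1)(T_{w}-1)\big)
\in m^{2}\oo_{F}\cap\rr=m^{2}\zz.
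\]
Thus $d\geq m$ by \eqref{depth}, and the first assertion follows from the
ampleness statement of Theorem \ref{main}.

Under the additional hypotheses, $\textrm{SL}_{2}(\zz)$ acts by
isometries on the summand $\oo_{F}^{2}$. We let it act trivially on the
orthogonal complement. Its principal congruence subgroup $\Gamma(m)$
then maps into $\Gamma$. So $\tau\mapsto(\tau,1,0)$ induces a totally
geodesic map from the modular curve $Y(m)$ to $X^{o}$. This map extends
to a morphism $f:X(m)\to X$ of the compactified curve. Each cusp of
$X(m)$ is sent to $D$, as it comes from a parabolic fixed point of
$\Gamma$.

Let $\nu$ be the index of the image of $\Gamma(m)$ in
$\textrm{PSL}_{2}(\zz)$. The curve $Y(m)$ has hyperbolic area $\pi\nu/3$,
and it has $\nu/m$ cusps. By \eqref{area},
\begin{equation}\label{modular}
\deg f^{*}L=\frac{\nu}{12},\qquad\deg f^{*}D\geq\frac{\nu}{m}.
\end{equation}
Hence $L-rD$ is not ample for $r\geq m/12$. By Theorem \ref{main} this
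forces $d\leq m$, so $d=m$. Finally, $L-rD$ is not ample for $r\leq0$,
because its restriction to $D$ is not ample.
\end{proof}

\subsection{Bounds on the genus of curves}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $k$ be the number of points of $f^{-1}(D)$. The curve
$f^{-1}(X^{o})$ is hyperbolic, because its universal cover has a
non-constant holomorphic map to the ball. By the Ahlfors--Schwarz lemma,
$2f^{*}\omega$ is at most the area form of its complete metric of
curvature $-1$. Then \eqref{area} and the Gauss--Bonnet formula give
\[
2\deg f^{*}L\leq2g-2+k.
\]
By Theorem \ref{main} we have
$k\leq\deg f^{*}D\leq\frac{12}{d}\deg f^{*}L$. The two inequalities
combine to $g-1\geq(1-\frac6d)\deg f^{*}L$, as claimed.

For the curve $X(m)$ of Section \ref{congruence} we have $d=m$ and
$2g-2=\nu/6-\nu/m$. By \eqref{modular}, equality holds.
\end{proof}

Since $X(6)$ has genus one, the condition $d>6$ in Theorem \ref{genus}
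cannot be weakened to $d\geq6$ in any dimension.

\subsection{Bounds on the number of cusps}

We follow the intersection-theoretic argument of \cite{DD1} and
\cite{BT}.

\begin{proof}[Proof of Theorem \ref{cusps}]
The divisor $L$ is numerically trivial on $D$. So Theorem \ref{main}
gives
\[
0<\Big(L-\frac{d}{12}D\Big)^{n}
=L^{n}-\Big(\frac{d}{12}\Big)^{n}\sum_{i=1}^{q}\big(-D_{i}|_{D_{i}}\big)^{n-1}.
\]
By Riemann--Roch on the abelian variety $D_{i}$, each term of the sum is a
positive multiple of $(n-1)!$. Therefore
\[
q<\frac{1}{(n-1)!}\left(\frac{12}{(n+1)d}\right)^{n}(K_{X}+D)^{n}.
\]
The theorem now follows from $d\geq2$ and from the formula
$\Vol(X^{o})=(4\pi)^{n}L^{n}/n!$, for which see \cite[Section 3.1]{DD1}.
\end{proof}

\end{document}
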